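\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Oh}[1]{\ensuremath{\mathcal{O}\!\left({#1}\right)}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\select}{\mathrm{select}}
\newcommand{\occ}{\mathrm{occ}}

\title{Range Modes in Arrays below the Square-Root Tradeoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Krizanc, Morin and Smid (2005) posed the range mode problem: store a string of
length $n$ so that a most frequent element of any given range can be found
quickly. Their structure, as later refined, takes $\Oh{n^2/T^2}$ words for
query time $\Oh{T}$. Chan et al.\ (2014) saved a logarithmic factor in space,
which gives $\Oh{\sqrt{n/\lg n}}$ time in linear space, and it has remained
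open whether the tradeoff is optimal up to such factors. In this paper we show
that it is not. For every constant $c$ there is a constant $\delta>0$ such that
$\Oh{n^2/T^c}$ words suffice whenever $\lg n\le T\le n^\delta$. For larger $T$
we save a further factor of almost $\lg^2 n$ in space. In particular, we give a
linear-space structure with $\Oh{\sqrt{n}\,(\lg\lg n/\lg n)^{3/2}}$ query time.
Our starting point is the way Belazzougui et al.\ (2016) flag and test
candidates for range majority.
\end{abstract}

\section{Introduction} \label{sec:intro}

The mean, the median and the mode are the three standard summaries of a list of
values. When the list is an arbitrary range of a stored string, the first two
can be found in at most logarithmic time using linear space. The mode, a most
frequent element, has proved much harder, because knowing the modes of two
adjacent ranges says little about the mode of their union.

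\citet{KMS05} were the first to study range mode queries. For any constant
$0<\epsilon\le 1/2$ they obtained $\Oh{n^{2-2\epsilon}}$ words and
$\Oh{n^\epsilon\lg n}$ time, and \citet{Pet08} brought the time down to
$\Oh{n^\epsilon}$ for $\epsilon<1/2$. In other words, $s$ words give query time
$T=\Oh{n/\sqrt{s}}$; we call this the square-root tradeoff. At its
constant-time end, \citet{PG09} used $\Oh{n^2\lg\lg n/\lg^2 n}$ words.
\citet{CDLMW14} obtained time $\Oh{T}$ with $\Oh{n+n^2/(T^2\lg n)}$ words, and
hence time $\Oh{\sqrt{n/\lg n}}$ in linear space. That bound has recently been
matched on tree paths \citep{Rat26}, but we know of no improvement to it. Fast
matrix multiplication has led to polynomial speedups for batches of queries
\citep{VX20} and for dynamic strings \citep{GPVX21}, without changing the
static tradeoff.

The known lower bounds are far away. \citet{GJLT10} proved that $s$ words of
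$w$ bits require time $\Omega(\lg n/\lg(sw/n))$. \citeauthor{CDLMW14} gave a
reduction from Boolean matrix multiplication, which constrains preprocessing
time rather than space. \citet{GLP19} derived $sT^4=\tilde\Omega(n^2)$ from the
Strong SetDisjointness Conjecture \citep{GKLP17}, leaving the exponent of $T$
between 2 and 4. Whether the exponent 2 is optimal has been open.
Table~\ref{tab:results} lists the earlier upper bounds next to ours.

\begin{table}[t]
\centering\small
\caption{Range mode on a string of length $n$, with words of $\Theta(\lg n)$
bits. Here $c$ is any constant and $\delta>0$ depends only on $c$.}
\label{tab:results}
\medskip
\begin{tabular}{l|ccc}
source & space (words) & time & condition\\[.5ex]
\hline\\[-2ex]
\citet{KMS05} & $\Oh{n^{2-2\epsilon}}$ & $\Oh{n^\epsilon\lg n}$ & $0<\epsilon\le 1/2$\\[1ex]
\citet{Pet08} & $\Oh{n^{2-2\epsilon}}$ & $\Oh{n^\epsilon}$ & $0\le\epsilon<1/2$\\[1ex]
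\citet{PG09} & $\Oh{\frac{n^2\lg\lg n}{\lg^2 n}}$ & $\Oh{1}$ & \\[1.5ex]
\citet{CDLMW14} & $\Oh{n+\frac{n^2}{T^2\lg n}}$ & $\Oh{T}$ & \\[1.5ex]
\citet{CDLMW14} & $\Oh{n}$ & $\Oh{\sqrt{n/\lg n}}$ & \\[1.5ex]
\hline\\[-1.5ex]
Theorem~\ref{thm:packed} & $\Oh{n+\frac{n^2(\lg\lg n)^3}{T^2\lg^3 n}}$ & $\Oh{T}$ & $\lg^{14}n\le T\le\sqrt n$\\[1.5ex]
Corollary~\ref{cor:linear} & $\Oh{n}$ & $\Oh{\sqrt{n}\,\bigl(\frac{\lg\lg n}{\lg n}\bigr)^{3/2}}$ & \\[1.5ex]
Theorem~\ref{thm:poly} & $\Oh{n^2/T^c}$ & $\Oh{T}$ & $\lg n\le T\le n^\delta$
\end{tabular}
\end{table}

\citet{BGMNN16} solved an easier problem optimally, that of listing the
elements that fill more than a fraction $\tau$ of a range. Their idea is that
few elements can be frequent around any one block of the string, so these can
be flagged in advance as candidates. A candidate is then tested more cheaply
than by counting it on its own, either with a partial rank and a select query
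or together with many others in one computer word. This finds the mode quickly
when it fills a large part of the range, but does not improve the worst case.

We use such flags mainly for what they say about the elements that are
\emph{not} flagged. The count of such an element hardly changes while an
endpoint moves within its block. A coarse table therefore gives the largest of
these counts up to a small additive error, and a short residue of each count is
almost always enough to settle the rest. Short residues can be tested in bulk.
We do so in two ways and obtain the following results:
\begin{enumerate}
\item query time $\Oh{\sqrt{n}\,(\lg\lg n/\lg n)^{3/2}}$ in linear space, and a
corresponding improvement along the tradeoff (Section~\ref{sec:linear}); and
\item query time $\Oh{T}$ in $\Oh{n^2/T^c}$ words, for any constant $c$ and
$\lg n\le T\le n^{\delta}$ (Section~\ref{sec:poly}).
\end{enumerate}
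The first is faster than the structure of \citeauthor{CDLMW14} by nearly a
factor of $\lg n$. The second is, to our knowledge, the first polynomial
improvement on the square-root tradeoff. It shows that no lower bound of the
form $sT^c=\tilde\Omega(n^2)$ holds for all $T$, whatever the constant $c$. It
does not extend to linear space, and our $\delta$ is very small.

Several ingredients come from elsewhere. Estimating a slowly changing maximum
on a coarse grid and refining it modulo a prime is familiar from min-plus
products \citep{BGSV16,CDXZ22}. Packing hash values and verifying the apparent
matches is familiar from 3SUM and set intersection \citep{BDP08,BPP07}. Our
second result also needs a way to store inner products, based on an identity of
\citet{Sch81} and its use by \citet{Cop82}. To the best of our knowledge, the
idea of extracting single entries of a thin matrix product from that
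construction is due to \citet{AV26}. We claim no credit for it, and we prove
the version we need in full.

\section{Preliminaries} \label{sec:prelim}

We work on a RAM with words of $\Theta(\lg n)$ bits, measure space in words,
and assume $n$ is sufficiently large. The input is a string $S[1..n]$ over
$[1..n]$. It is convenient to describe a range by two \emph{boundaries}
$0\le i\le j\le n$ and to write $S(i..j]$ for $S[i+1..j]$. We write
$\occ_a(i,j)$ for the number of occurrences of $a$ in $S(i..j]$, which is 0 if
$i\ge j$. All our queries are deterministic and their times are worst-case. The
structures can be built in expected polynomial time, which we do not try to
optimize.

\subsection{Rank, select, and partial rank}

Let $\rank_a(j)=\occ_a(0,j)$, and let $\select_a(r)$ be the position of the
$r$th occurrence of $a$, or $\infty$ if there is none. The partial rank of a
position $x$ is $\rho(x)=\rank_{S[x]}(x)$. In $\Oh{n}$ words we store $S$,
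$\rho$, and the sorted list of positions of each element. Select and partial
rank then take constant time, and a \emph{full count} $\occ_a(i,j)$ takes
$\Oh{\lg n}$ time by binary search. The following test is used by both
\citet{CDLMW14} and \citet{BGMNN16}.

\begin{lemma} \label{lem:check}
Given $x$, $j$ and $f\ge0$, we can decide in constant time whether $S[x]$
occurs more than $f$ times in $S[x..j]$, and symmetrically for ranges ending at
$x$. Hence, knowing a mode of a range and its count, we can extend the range by
one position and update both in constant time.
\end{lemma}

\begin{proof}
The test is $\select_{S[x]}(\rho(x)+f)\le j$. When a range grows by one
position, only the element at that position can overtake the mode, and only by
one occurrence.
\end{proof}

\subsection{Rare elements}

Elements with few occurrences can be handled with one table entry per possible
count, as in \citet{GJLT10}.

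\begin{lemma} \label{lem:rare}
Let $1\le F,T\le n$, and call an element rare if it occurs at most $F$ times in
$S$. With $\Oh{nF/T}$ words we can find a most frequent rare element of
$S(i..j]$ in $\Oh{\lg n}$ time, whenever $T$ divides $i$.
\end{lemma}

\begin{proof}
For each such $i$ and each $1\le f\le F$, store the least $j$ at which some
rare element has $f$ occurrences in $S(i..j]$, if there is one, together with
that element. These values of $j$ increase with $f$, so we can binary search
them.
\end{proof}

\subsection{Packed sequences} \label{sec:packing}

Let $\lambda=\lfloor\lg n/\lg\lg n\rfloor$, and call a value \emph{short} if it
has $\Oh{\lg\lg n}$ bits. A sequence of $k$ short values fits in
$\Oh{1+k/\lambda}$ words. Let $\kappa=\lfloor\epsilon\lambda\rfloor$ for a
small enough constant $\epsilon>0$. Any fixed word-valued function of
$2\kappa+\Oh{1}$ short values can be tabulated in $\Oh{\sqrt n}$ words, and so
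evaluated in constant time on $\kappa$ consecutive values from each of two
packed sequences.

We also use Elias--Fano coding \citep{Eli74}, which stores a monotone sequence
of at most $k$ integers from $[0..u]$ in $\Oh{k\lg(2+u/k)+\lg n}$ bits and,
with a standard select index, gives constant-time access to each.

\section{Range Mode in Linear Space} \label{sec:linear}

Fix an integer $T$ with $\lg^{14}n\le T\le\sqrt n$. In this section we reach
query time $\Oh{T}$ with $\Oh{n+n^2/(T^2\lambda^3)}$ words, and then choose $T$
to make the space linear. We split the elements into three classes by
frequency and find a candidate in each.

\subsection{Structure} \label{sec:struc}

We cut $S$ into \emph{miniblocks} of length $T$, \emph{blocks} of length
$B=T\lambda$ and \emph{superblocks} of length $T\lambda^2$; the last of each
may be short or empty. For a boundary $i$, let $i^-$ and $\hat\imath$ be $i$
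rounded down to a multiple of $B$ and of $T\lambda^2$, respectively. The block
and the superblock \emph{of} $i$ are those starting at these boundaries.

By Lemma~\ref{lem:check}, it suffices to handle queries $S(i..j]$ in which $i$
and $j$ are multiples of $T$. Any other range is reached from such a range, or
from an empty one, by fewer than $2T$ extensions.

Let $H=\lceil\lg^3 n\rceil$. For each superblock we \emph{flag} the elements
that occur more than $H$ times in it, and list them. There are at most
$T\lambda^2/H\le T/\lg n$ of these, so a query can afford a full count of every
element flagged in the superblock of $i$ or of $j$. We call the other elements
\emph{quiet} for the query.

An element is \emph{rare} if it occurs at most $n/(T\lambda^3)$ times in $S$,
\emph{heavy} if it occurs more than $n/(T\lambda)$ times, and \emph{medium}
otherwise. Lemma~\ref{lem:rare} deals with the rare elements in
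$\Oh{n^2/(T^2\lambda^3)}$ words. Fewer than $T\lambda^3$ elements are not rare,
and fewer than $T\lambda$ are heavy.

Each non-rare element $a$ receives a prime $p_a$ from among the first
$\Pi=\lceil\lg^{11}n\rceil$ primes, all of which are short. We say $a$ is
\emph{deceptive} for $(i,j,f)$ if $\occ_a(i,j)-f+r$ is a nonzero multiple of
$p_a$ for some integer $r$ with $|r|\le2H$.

\begin{lemma} \label{lem:primes}
The primes can be chosen so that, for all $i,j,f\in[0..n]$, at most $T/H$
elements are deceptive for $(i,j,f)$.
\end{lemma}

\begin{proof}
Choose the primes uniformly and independently, and fix $(i,j,f)$. An element is
deceptive only if its prime divides one of at most $4H+1$ nonzero integers of
absolute value at most $2n$. Each of these has at most $\lg(2n)$ prime
divisors, so the probability is $\Oh{H\lg n/\Pi}=\Oh{1/\lg^7n}$. The expected
number of deceptive elements is thus $\Oh{T/\lg^4n}$, which is less than
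$T/(6H)$. By Chernoff's bound, the number exceeds $T/H$ with probability at
most $2^{-T/H}=n^{-\omega(1)}$. A union bound over the $(n+1)^3$ triples
completes the proof.
\end{proof}

We number the non-rare elements from 0 in order of their primes, and identify
them with these numbers. They form at most $\Pi$ contiguous \emph{groups}, each
sharing one prime.

\subsection{Heavy elements} \label{sec:heavy}

For each pair of superblock boundaries $\hat\imath\le\hat\jmath$ we store the
maximum $f_0$ of $\occ_a(\hat\imath,\hat\jmath)$ over the heavy elements
flagged in neither of the two superblocks. If there are no such elements, the
query skips this step. The table takes $\Oh{n^2/(T^2\lambda^4)}$ words.

For each miniblock boundary $i$ we store a packed sequence holding, for each
heavy $a$ in order, the two short values
\[
\rank_a(\hat\imath)\bmod p_a
\qquad\text{and}\qquad
d_a(i)=\min(H,\occ_a(\hat\imath,i)).
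\]
Each sequence takes $\Oh{T}$ words, for $\Oh{n}$ in total.

Given a query, let $e_a=f_0-\occ_a(\hat\imath,\hat\jmath)$ and define the
\emph{score} of a heavy element $a$ as
\[
\mathrm{sc}_a=d_a(j)-d_a(i)-(e_a\bmod p_a)\le H .
\]
The score is determined by $p_a$, $f_0\bmod p_a$ and the values stored for $a$
at $i$ and $j$. If $a$ is quiet, then $e_a\ge0$ and
\begin{equation} \label{eq:score}
\occ_a(i,j)-f_0=d_a(j)-d_a(i)-e_a\le\mathrm{sc}_a ,
\end{equation}
with equality when $e_a<p_a$.

We set $z=-H-1$ and go through the heavy elements in order. Whenever
$\mathrm{sc}_a>z$, we make a full count of $a$ and set
$z\leftarrow\max(z,\occ_a(i,j)-f_0)$. We stop early if $z\ge H$, since no score
can then exceed $z$. Thus $z$ is short throughout the scan. Within a group, one
table lookup either skips $\kappa$ elements or finds the first among them whose
score exceeds $z$.

\begin{lemma} \label{lem:heavy}
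The scan takes $\Oh{T}$ time, and some element it counts is at least as
frequent in $S(i..j]$ as every quiet heavy element.
\end{lemma}

\begin{proof}
By \eqref{eq:score}, at the end every quiet heavy $a$ satisfies
$\occ_a(i,j)-f_0\le z$. The element that defines $f_0$ has $e_a=0$, so for it
the left side is at least $-H$. Hence $z$ has been raised, and its final value
comes from a full count.

Now suppose we make a full count of a quiet $a$. Then $\mathrm{sc}_a\ge-H$, so
$r=e_a\bmod p_a$ is at most $2H$. If $e_a=r$, then \eqref{eq:score} is an
equality and $z$ increases, which happens $\Oh{H}$ times. Otherwise $e_a-r$ is
a nonzero multiple of $p_a$, so $a$ is deceptive for
$(\hat\imath,\hat\jmath,f_0)$. Including the flagged elements, we make
$\Oh{H+T/H+T/\lg n}$ full counts, in $\Oh{T}$ time. The remaining work is
$\Oh{T\lambda/\kappa+\Pi}=\Oh{T}$.
\end{proof}

\subsection{Medium elements} \label{sec:medium}

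There are too many medium elements to scan, but their counts are small enough
to be tabulated when one endpoint is a block boundary. Let $M(i,j)$ be the
maximum of $\occ_a(i,j)$ over the medium elements, so
$M(i,j)\le n/(T\lambda)$.

\paragraph{Ranges with one endpoint at a block boundary}
For each block boundary $b$ and each $1\le f\le M(0,b)$, we store the last
miniblock boundary $i^*$ with $M(i^*,b)\ge f$. For fixed $b$, the values
$i^*/T$ form a monotone sequence of at most $n/(T\lambda)$ integers from
$[0..n/T]$. Its Elias--Fano code takes $\Oh{1+n/(T\lambda^2)}$ words, and over
all $b$ this is $\Oh{n+n^2/(T^2\lambda^3)}$. We store the symmetric sequences
for ranges that start at $b$.

A binary search now gives $f=M(i,b)$ for any miniblock boundary $i$. If $f>0$,
we recover an element as \citet{CDLMW14} do. The boundary $i^*\ge i$ stored for
$f$ is the last possible, so an element attaining $M(i^*,b)$ occurs in the
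miniblock that starts at $i^*$. Applying Lemma~\ref{lem:check} to those $T$
positions yields an element with at least $f$ occurrences in $S(i..b]$.

Thus in $\Oh{T}$ time we obtain
\[
f_1=\max\bigl(M(i^-+B,\,j),\;M(i,\,j^-)\bigr)
\]
and an element occurring at least $f_1$ times in $S(i..j]$. A medium element
that does better must occur both in the block of $i$ and in the block of $j$.
We look for one by merging two packed lists.

\paragraph{The lists}
Let $P$ be the largest of our primes. Each block has a \emph{left list} and a
\emph{right list}. Consider a position $x$ of the block whose element $a$ is
medium and is not flagged in the enclosing superblock, and let
\[
\mathrm{key}(x)=2Pa+(\rho(x)\bmod p_a).
\]
We put $x$ in the left list with this key, and twice in the right list, with
keys $\mathrm{key}(x)$ and $\mathrm{key}(x)+p_a$. For $x$ in a left list,
$a=S[x]$, and $y$ in a right list, it follows that
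\begin{equation} \label{eq:match}
\mathrm{key}(x)+(f\bmod p_a)\text{ is a key of }y
\iff
S[y]=a\ \text{ and }\ \rho(y)-\rho(x)\equiv f\pmod{p_a}.
\end{equation}

All keys are below $2PT\lambda^3=BQ$, where $Q=2P\lambda^2$. We add to each
list a dummy entry at every multiple of $Q$ from 0 to $(B+1)Q$. We sort each
list by key, breaking ties by position and putting dummies last. A list has
$\Oh{B}$ entries, and consecutive keys differ by at most $Q$.

We store each list explicitly, which takes $\Oh{n}$ words overall. We also
store it as a packed sequence of short records. A record holds the difference
to the next key, and either a dummy mark or the number of the position's
miniblock within its block.

\paragraph{The merge}
We set $f=f_1$ and traverse the left list of the block of $i$, one group at a
time, while keeping a pointer into the right list of the block of $j$. Let $p$
be the prime of the current group, and let the \emph{target} be the current
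left key plus $f\bmod p$. At the start of each group, and whenever $f$ changes,
we \emph{reset} the right pointer by binary search to the first entry whose key
is at least the target. Let $x$ and $y$ be the current entries, and let
$\Delta$ be the right key minus the target. One step is as follows.
\begin{enumerate}
\item If $\Delta<0$, advance in the right list.
\item If $\Delta=0$, neither entry is a dummy, $x>i$ and $y\le j$, then
\emph{test} $x$: use Lemma~\ref{lem:check} to see whether $S[x]$ occurs more
than $f$ times in $S[x..j]$. If so, record $S[x]$, increment $f$ and stay at
$x$. If not, advance in the left list.
\item In all other cases, advance in the left list.
\end{enumerate}

We have $0\le\Delta\le Q$ after a reset, and the steps preserve
$|\Delta|\le Q$, so $\Delta$ is short. Because $i$ and $j$ are miniblock
boundaries, the conditions $x>i$ and $y\le j$ depend only on miniblock numbers.
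Therefore one table lookup on the next $\kappa$ records of both lists performs
$\kappa$ steps, or fewer if it reaches a test or the end of the group.

\begin{lemma} \label{lem:medium}
The merge takes $\Oh{T}$ time. When it ends, we know an element with at least
$f$ occurrences in $S(i..j]$, and no quiet medium element has more.
\end{lemma}

\begin{proof}
We know such an element at the start and after each successful test. Suppose a
quiet medium element $a$ has more than the final $f$ occurrences in $S(i..j]$,
and let $x$ be the first of them. Since $f\ge M(i^-+B,j)$, position $x$ lies in
the block of $i$, and so it is in the left list.

Let $f'\in[f_1..f]$ be the value in force when the merge advanced past $x$, and
let $y=\select_a(\rho(x)+f')\le j$. The range $S[x..y]$ holds
$f'+1>M(i,j^-)$ occurrences of $a$, so $y>j^-$ and $y$ is in the right list. By
\eqref{eq:match}, the target was a key of $y$. Whenever the merge advances in
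the left list, the right pointer is at the first entry whose key is at least
the target. By our tie-breaking, that entry had the target as its key and a
position no larger than $y$. So $x$ was tested, the test succeeded, and the
merge did not advance, a contradiction.

We now bound the time. A tested element occurs at most $H$ times in the block
of $i$ and at most $f_1$ times in the rest of the range. Hence $f\le f_1+H$
throughout, and at most $H$ tests succeed.

If a test fails at $x$ and $y$, with $a=S[x]$, then by \eqref{eq:match} the
number $\rho(y)-\rho(x)-f$ is a multiple of $p_a$. It is not zero, as the test
would otherwise succeed. Both $\rho(x)-\rank_a(i^-)$ and
$\rho(y)-\rank_a(j^-)$ lie in $[1..H]$, so this number equals
$\occ_a(i^-,j^-)-f_1+r$ for some $|r|\le2H$. Thus $a$ is deceptive for
$(i^-,j^-,f_1)$. There are at most $T/H$ such elements, each with at most $H$
entries in the left list, so at most $T$ tests fail.

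Finally, there are at most $\Pi+H$ resets. Each lowers the target by less than
$P$, and so moves the right pointer back over $\Oh{H}$ entries. The merge
therefore makes $\Oh{B+(\Pi+H)H}$ steps. These and the binary searches take
time $\Oh{B/\kappa+(\Pi+H)H}=\Oh{T}$, in addition to constant time per test.
\end{proof}

\subsection{Queries}

Given miniblock boundaries $i<j$, we make full counts of the elements flagged
in their two superblocks and of the three candidates supplied by
Lemmas~\ref{lem:rare}, \ref{lem:heavy} and~\ref{lem:medium}. We return the most
frequent. Every element is flagged, rare, quiet and heavy, or quiet and medium,
so the answer is a mode. Adding up the space of all the parts, we obtain our
first tradeoff.

\begin{theorem} \label{thm:packed}
Let $S[1..n]$ be a string and let $\lg^{14}n\le T\le\sqrt n$. There is a data
structure of
\[
\Oh{n+\frac{n^2}{T^2}\left(\frac{\lg\lg n}{\lg n}\right)^{3}}
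\]
words that returns a mode of any range of $S$, with its count, in $\Oh{T}$
time.
\end{theorem}

Taking $T=\lceil\sqrt{n/\lambda^3}\,\rceil$ makes the second term linear.

\begin{corollary} \label{cor:linear}
Let $S[1..n]$ be a string. There is a data structure of $\Oh{n}$ words that
returns a mode of any range of $S$ in
$\Oh{\sqrt n\,(\lg\lg n/\lg n)^{3/2}}$ time.
\end{corollary}

\section{Range Mode in Subquadratic Space} \label{sec:poly}

A computer word lets us test only about $\lg n$ candidates at once. To save a
polynomial factor, we keep the plan of Section~\ref{sec:heavy} (few candidates,
a coarse estimate, and residues in place of counts), but test all the
candidates with one inner product. We first show how to store inner products of
short vectors.

\subsection{Inner products} \label{sec:inner}

The next lemma is the tool credited in the introduction to \citet{Sch81},
\citet{Cop82} and \citet{AV26}.

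\begin{lemma} \label{lem:inner}
Let $1\le t\le m$ and $R\ge1$ be integers, let $L=(9R+1)m$, and suppose
$11^L\le n$. Given two lists of $\Oh{n}$ binary vectors of dimension at most
$4^m$, we can store $\Oh{mn^2/R^t+11^Ln}$ words from which the inner product of
any vector of the first list with any vector of the second can be computed in
$\Oh{(9em/t)^t}$ time.
\end{lemma}

\begin{proof}
\emph{The identity.}
Take seven left variables, $\alpha_1,\alpha_2,\alpha_3$ and $u_{gh}$ for
$g,h\in\{1,2\}$, and seven right variables, $\beta_1,\beta_2,\beta_3$ and
$v_{gh}$ for $g,h\in\{1,2\}$. We call the $u$'s and $v$'s \emph{inner}. Extend
them to $3\times3$ arrays of linear forms by
\[
u_{3h}=-u_{1h}-u_{2h}\ \ (h\le2),\qquad u_{g3}=0,\qquad
v_{g3}=-v_{g1}-v_{g2}\ \ (g\le2),\qquad v_{3h}=0 .
\]
Define the bilinear forms
\[
\pi_{gh}=(\alpha_g+u_{gh})(\beta_h+v_{gh})\ \ (g,h\le3),\qquad
\pi_0=-\Bigl(\sum_g\alpha_g\Bigr)\Bigl(\sum_h\beta_h\Bigr),\qquad
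\pi_*=\sum_{g,h\le2}u_{gh}v_{gh}.
\]
Every column of $u$ and every row of $v$ sums to zero, so the terms
$u_{gh}\beta_h$ and $\alpha_gv_{gh}$ cancel in $\sum\pi_{gh}$. Also
$u_{gh}v_{gh}=0$ when $g=3$ or $h=3$. Hence
\begin{equation} \label{eq:sch}
\pi_*=\pi_0+\sum_{g,h\le3}\pi_{gh}.
\end{equation}

\emph{Patterns.}
A \emph{pattern} is a string $\omega$ of length $L$ over eleven letters: the
nine \emph{pairs} $gh$, the letter $0$ and the star $*$. Let $X$ be an array
indexed by the strings of $L$ left variables, and $Y$ one indexed by the
strings of $L$ right variables. Define
\[
V(\omega)=\sum_{\xi,\eta}X[\xi]\,Y[\eta]\prod_{\ell=1}^{L}
\bigl(\text{coefficient of }\xi_\ell\eta_\ell\text{ in }\pi_{\omega_\ell}\bigr).
\]
We will use only binary arrays that are zero except at strings with exactly $m$
inner letters. Such a string is a triple $(I,\mathbf g,\mathbf k)$, where $I$
is the set of its inner positions, $\mathbf g\in[1..3]^{L-m}$ lists the
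subscripts of its other letters, and $\mathbf k$ is one of the $4^m$ lists of
subscripts of its inner letters. We need three facts.
\begin{enumerate}
\item[(a)] If $\omega$ has a star, then $V(\omega)$ is the sum of $V$ over the
ten patterns obtained by replacing that star with another letter. This is
\eqref{eq:sch}.
\item[(b)] If $\omega$ has no star, then
$V(\omega)=\phi_\omega(X)\,\psi_\omega(Y)$ for linear forms $\phi_\omega$ and
$\psi_\omega$. This holds because $\pi_0$ and each $\pi_{gh}$ is a left form
times a right form.
\item[(c)] If $\omega$ has stars on a set $I$ of $m$ positions and pairs
elsewhere, whose first and second components spell $\mathbf g$ and $\mathbf h$,
then
\[
V(\omega)=\sum_{\mathbf k}X[I,\mathbf g,\mathbf k]\,Y[I,\mathbf h,\mathbf k].
\]
Indeed, in a nonzero term, $\xi$ and $\eta$ have inner letters with equal
subscripts throughout $I$. They then have no other inner letters, and the only
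monomial of $\pi_{gh}$ without an inner variable is $\alpha_g\beta_h$.
\end{enumerate}

\emph{Bands.}
Pad the vectors to dimension $4^m$. Let $K=\binom Lm$ and
$q=\lfloor\sqrt K\rfloor$, and fix distinct $m$-subsets $I_{xy}$ of $[1..L]$
for $x,y\in[1..q]$. Cut both lists into \emph{bands} of $Z=q\,3^{L-m}$ vectors,
padding with zero vectors. Note that $Z^2\le K9^{L-m}\le10^L$. Index the
vectors of a band by $[1..q]\times[1..3]^{L-m}$.

A band of the first list defines an array $X$: for all $x$ and $y$, the entry
$X[I_{xy},\mathbf g,\mathbf k]$ is coordinate $\mathbf k$ of its vector
$(x,\mathbf g)$. A band of the second list defines $Y$, where
$Y[I_{xy},\mathbf h,\mathbf k]$ is coordinate $\mathbf k$ of its vector
$(y,\mathbf h)$. All other entries are zero. By (c), the inner product of
vectors $(x,\mathbf g)$ and $(y,\mathbf h)$ is $V(\omega)$ for a pattern with
stars on $I_{xy}$ and pairs elsewhere.

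\emph{What we store.}
For every band we store the $10^L$ values $\phi_\omega(X)$ or $\psi_\omega(Y)$,
in $\Oh{10^Ln}$ words overall. Call a pattern \emph{shared} if exactly $m-t$ of
its letters are not pairs, and among those every $0$ precedes every star. For
every two bands, one from each list, we store $V(\omega)$ for all shared
$\omega$. The number of shared patterns is at most
\[
(m+1)\binom L{m-t}9^{L-m+t}
\;\le\;(m+1)\Bigl(\frac{9m}{L-m}\Bigr)^{t}K\,9^{L-m}
\;\le\;\frac{4(m+1)Z^2}{R^t},
\]
where we used $\binom L{m-t}\le K\,(m/(L-m))^t$ and $K\le4q^2$. There are
$\Oh{n^2/Z^2}$ choices of two bands, so these values number $\Oh{mn^2/R^t}$.
All coefficients are $0$ or $\pm1$, so each stored value is at most
$49^L\le n^2$ in absolute value and fits in $\Oh{1}$ words.

We write patterns as integers in base 11. Tables of $\Oh{11^L}$ words give the
index of each shared pattern, and the pattern of each of the $Z^2$ inner
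products between two bands, with the positions of its stars.

\emph{Computing an inner product.}
We start from the pattern of the desired product and repeatedly expand the
leftmost star by (a). A branch ends as soon as $t$ stars have become pairs, or
when no star remains. In the first case the pattern is shared, and we read its
value. In the second we multiply two stored numbers, by (b). A leaf of this
recursion is determined by which stars became pairs, and which pairs they
became. The number of leaves is therefore at most
\[
\sum_{d\le t}\binom md9^d\le(9em/t)^t .
\]
Each internal node has ten children and takes constant time.
\end{proof}

\subsection{Structure} \label{sec:poly-struc}

Fix a constant $c$, which we may assume is at least 3, and let $T\ge\lg n$.
Choose an integer constant $\mu\ge1$ with $4^\mu\ge(245\mu)^c$, and set
\[
t=\lceil\log_{245\mu}T\rceil,\qquad G=4^{\mu t},\qquad m=5\mu t,\qquad
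R=4^{8\mu},\qquad L=(9R+1)m .
\]
Then $G\ge T^c\ge\lg^3n$, $4^m=G^5$ and $R^t=G^8$. Moreover
$G^7\,11^L=2^{\Oh{t}}=T^{\Oh{1}}$, so there is a constant $\delta>0$ such that
$G^7\,11^L\le n$ whenever $T\le n^\delta$. We assume this and aim for
$\Oh{n^2/G}$ words.

Lemma~\ref{lem:rare}, applied to all boundaries, handles the elements with at
most $n/G$ occurrences within that space. The other elements are our
\emph{candidates}. There are fewer than $G$ of them, and we number them from 0.
If there are none, we are done.

We cut $S$ into blocks of length $G$, and now write $i^-$ for $i$ rounded down
to a multiple of $G$. These blocks are so short that nothing needs to be
flagged in them: $|\occ_a(i,j)-\occ_a(i^-,j^-)|<G$ for every $a$. For each pair
of block boundaries we store the maximum $f_0$ of $\occ_a(i^-,j^-)$ over the
candidates, in $\Oh{n^2/G^2}$ words. For a query $(i,j)$ and a candidate $a$,
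let
\[
e_a=f_0+G-\occ_a(i,j).
\]
Then $0<e_a\le2n$, and a most frequent candidate has $e_a<2G$. We say the query
is \emph{bad} for a prime $p$ if some candidate has $e_a\ge p$ and
$e_a\bmod p<2G$.

\begin{lemma} \label{lem:bad}
There is a prime $p\le G^4$ for which $\Oh{n^2/G}$ queries are bad.
\end{lemma}

\begin{proof}
A query is bad for $p$ only if $p$ divides a positive integer $e_a-r$, where
$a$ is a candidate and $0\le r<2G$. So each query is bad for at most
$2G^2\lg(2n)$ primes. There are $\Omega(G^4/\lg G)$ primes up to $G^4$, which
is more than $2G^3\lg(2n)$ because $G\ge\lg^3n$. The claim follows by averaging
over these primes.
\end{proof}

We fix such a $p$ and store the bad queries, with their answers, in a sorted
array. For any other query, a residue $e_a\bmod p$ below $2G$ equals $e_a$.
Hence the minimum over the candidates of
\[
\mathrm{key}_a=(e_a\bmod p)\cdot G+a
\]
is less than $2G^2$ and is attained by a most frequent candidate.

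It remains to find this minimum. We use binary vectors with one coordinate
$(a,r)$ for each candidate $a$ and each $r\in[0..p-1]$, so their dimension is
at most $G^5=4^m$. For a boundary $j$, the vector $\mathbf y_j$ has a 1 at
$(a,r)$ when $\rank_a(j)\equiv r\pmod p$. For a boundary $i$, a residue
$U\in[0..p-1]$ and a threshold $z\in[0..2G^2-1]$, the vector
$\mathbf x_i^{U,z}$ has a 1 at $(a,r)$ when
\[
\bigl((U+\rank_a(i)-r)\bmod p\bigr)\cdot G+a\le z .
\]
For each of the at most $2G^6$ pairs $(U,z)$, we build the structure of
Lemma~\ref{lem:inner} on the lists $(\mathbf x_i^{U,z})_i$ and
$(\mathbf y_j)_j$. Since $m=\Oh{G}$ and $G^7\,11^L\le n$, together they take
\[
\Oh{G^6\left(\frac{mn^2}{G^8}+11^Ln\right)}=\Oh{\frac{n^2}{G}}
\]
words.

\subsection{Queries}

Given $i<j$, we first look for $(i,j)$ among the bad queries. If it is not
there, we read $f_0$ and compute $U=(f_0+G)\bmod p$. Because
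$e_a\equiv U+\rank_a(i)-\rank_a(j)\pmod p$, the inner product of
$\mathbf x_i^{U,z}$ and $\mathbf y_j$ is the number of candidates with
$\mathrm{key}_a\le z$. A binary search on $z$ finds the minimum key, whose
remainder modulo $G$ is a most frequent candidate. We compare it with the
element given by Lemma~\ref{lem:rare}, using two full counts.

The binary search computes $\Oh{\lg G}=\Oh{2^t}$ inner products, each in time
$\Oh{(45e\mu)^t}$. Since $90e<245$, this is $\Oh{(245\mu)^t}=\Oh{T}$ in total.
Everything else takes $\Oh{\lg n}=\Oh{T}$ time. As $G\ge T^c$, we have proved
our main result.

\begin{theorem} \label{thm:poly}
For every constant $c$ there is a constant $\delta>0$ with the following
property. Let $S[1..n]$ be a string and let $\lg n\le T\le n^\delta$. There is
a data structure of $\Oh{n^2/T^c}$ words that returns a mode of any range of
$S$, with its count, in $\Oh{T}$ time.
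\end{theorem}

For $c>4$ this is below the conditional bound of \citet{GLP19}. The reason is
that Lemma~\ref{lem:inner} is already incompatible with the conjecture they
assume, which says that disjointness queries on sets of total size $n$ need
$\tilde\Omega(n^2/T^2)$ space. Indeed, only $\Oh{n^2/G}$ pairs of sets involve
a set of size more than $G$. By averaging, some map of the universe into
$[1..G^3]$ creates a false intersection for only $\Oh{n^2/G}$ of the other
pairs. We can store the answers for both kinds of pairs and apply the lemma,
with the parameters above, to the rest. We regard this as a consequence of the
earlier work behind Lemma~\ref{lem:inner} and claim no priority for it.

\section{Conclusions} \label{sec:conclusions}

We have shown that the square-root tradeoff for range mode is not optimal. When
the query time is a small enough power of $n$, the space can fall faster than
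any prescribed power of that time. In linear space, we have reduced the query
time by nearly a logarithmic factor. Both results confine the mode to a limited
set of candidates, estimate its count coarsely, and test the candidates in bulk
through short residues. Several questions remain:
\begin{itemize}
\item Our gain in linear space is only logarithmic. Can $\Oh{n}$ words support
queries in time $\Oh{n^{1/2-\epsilon}}$? Lemma~\ref{lem:inner} does not seem to
help, since it enlarges its input by a polynomial factor.
\item Our proof gives $\delta=2^{-\Oh{c\lg c}}$, which is far too small to
matter in practice. Is there a polynomial saving for every query time
$n^\epsilon$ with $0<\epsilon<1/2$?
\item With $\Oh{\lg n}$ query time, Theorem~\ref{thm:poly} saves any
polylogarithmic factor over $n^2$ words. Can polylogarithmic time be achieved
with $\Oh{n^{2-\epsilon}}$ words?
\item Do the same bounds hold for modes of paths in trees, or for least
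frequent elements?
\end{itemize}

\end{document}
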